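\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Rm}{{\mathbb R}^m}
\newcommand{\Rp}{{\mathcal R}}
\newcommand{\hn}{{\mathcal H}^{n-1}}
\newcommand{\Ln}{{\mathcal L}^n}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ec}{{\mathcal E}^{el}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sub}{\mathrel{\widetilde{\subset}}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short existence proof for quasistatic crack growth]
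{A short existence proof for quasistatic crack growth in finite elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dal Maso, Francfort, and Toader on the
existence of quasistatic crack evolutions. We keep its full generality: any
dimension, a quasiconvex bulk energy, a heterogeneous and anisotropic
toughness, and time-dependent loads and boundary deformations. The proof needs
no notion of convergence of cracks, no covering theorem in the transfer of
jumps, and no Riemann sums.
\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} brittle fracture, quasistatic evolution,
free-discontinuity problems, jump transfer, coarea formula, energy balance.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:}
74R10, 49J45, 49Q20, 35R35.
}

\section{INTRODUCTION}

This paper contains a new proof of the existence theorem of Dal Maso,
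Francfort, and Toader \cite{DFT} for the model of brittle fracture of Francfort
and Marigo \cite{FM}. In that model the state of a body $\Om\subset\Rn$ is a
pair $(u,\Ga)$, where the crack $\Ga$ is a rectifiable set and the deformation
$u$ may jump only on $\Ga$. Its energy at time $t$ is
$$
\E(t)(u,\Ga)=\W(\nabla u)+\K(\Ga)-\F(t)(u)-\G(t)(u)\,.
$$
The four terms are the bulk energy, the cost of the crack, and the potentials
of the body and surface forces. A quasistatic evolution is a function
$t\mapsto(u(t),\Ga(t))$ with three properties. At each time it minimizes the
energy among states whose crack contains $\Ga(t)$; the crack increases; and the
variation of the energy is accounted for by the variation of the data. The
theorem says that such an evolution starts from every state that has the first
property at time $0$ (see Theorem~\ref{main}).

The first existence results, by Dal Maso and Toader \cite{DT} and Chambolle
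\cite{Ch}, concern planar cracks with a bounded number of components. Francfort
and Larsen \cite{FL} treated the scalar quadratic case in any dimension,
without topological restrictions. The proof of the general theorem in
\cite{DFT} passes to the limit in a time discretization by means of three
tools:
\begin{itemize}
\item[(1)] the jump transfer theorem of \cite{FL}, extended to $GSBV$, whose
proof covers most of the limit crack by small cubes where it is almost flat;
\item[(2)] the $\sigma^p$-convergence of sets, with its compactness and Helly
theorems;
\item[(3)] the approximation of Bochner integrals by suitable Riemann sums.
\end{itemize}
The simplified account in \cite{DFT2} assumes an $L^\infty$ bound and no loads,
and quotes all three tools. Giacomini and Ponsiglione \cite{GP} replace (1) and
(2) by $\Gamma$-convergence, integral representation, and a different
convergence of sets. Versions of these tools remain the basis of later work
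(see, e.g., \cite{DL,FS,CF,DF}).

We use the same discretization, and replace each tool by a short argument.

For the transfer of jumps (Section~\ref{transfer}) we split the limit crack
into disjoint compact subsets $C$ of Lipschitz graphs. In the
$\delta$-neighbourhood of $C$, a single cut-off and the coarea formula produce
a set whose boundary lies almost entirely on the approximating crack. The
competitor is reflected in the region between this boundary and the graph. The
use of level sets and of reflections is due to \cite{FL}. The simplification
comes from working near a compact set instead of in cubes. Every error then
tends to zero with $\delta$, and no flatness, density estimate, or covering is
needed. The same construction covers cracks on the boundary, and the same
decomposition gives the lower semicontinuity of $\K$.

To define the limit crack (Section~\ref{proof}) we do not take limits of
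cracks. We take the Kuratowski limit of the graphs of the discrete
deformations, viewed as subsets of a compact metric space, and we collect the
jump sets of a countable dense family of its points. One application of the
Arzel\`a--Ascoli theorem replaces (2).

For the energy balance we observe that minimality makes the energy the sum of
an increasing function and an absolutely continuous one, and bounds its
derivative from below by the power. Lebesgue's theorem on monotone functions
then replaces (3).

Some further ideas are borrowed. The choice of $u(t)$ along a subsequence that
realizes the upper limit of the discrete powers comes from \cite{DFT}. So does
the principle that convergence of the energies controls the powers
\cite[Lemmas~4.9 and~4.11]{DFT}. We prove it in Section~\ref{time}, in the form
given to it by Francfort and Mielke \cite{FMi}. Kuratowski limits appear in the
theory of rate-independent systems in, e.g., \cite{RS}, and energy identities
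are obtained from difference quotients in \cite{DT} and \cite{MS}.

No result on crack evolution or jump transfer is assumed. Besides textbook
material, we use only the $GSBV$ theorems stated in Section~\ref{spaces}, which
are already needed to formulate and solve the static problem.

\section{BACKGROUND ON FUNCTIONS OF BOUNDED VARIATION}\label{spaces}

We write $A\sub B$ if $\hn(A\setminus B)=0$. A \emph{Lipschitz graph} is a set
$M=\{x_n=g(x')\}$, in some orthonormal coordinates, with
$g\colon\R^{n-1}\to\R$ Lipschitz. Its \emph{epigraph} is $H=\{x_n>g(x')\}$. An
$\hn$-measurable set is \emph{rectifiable} if countably many Lipschitz graphs
cover it up to an $\hn$-null set.

Let $U\subset\Rn$ be bounded and open, and let $1<p,q<\infty$. For
$u\colon U\to\Rm$, the jump set $S(u)$ consists of the points where $u$ has no
approximate limit, and $\nabla u$ is the approximate differential. The
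essential boundary of a set $A$ is $\partial^*\!A:=S(\chi_A)$. We use the usual
calculus for sums and products of bounded $SBV$ functions, and the following
facts from \cite{AFP}.
\begin{itemize}
\item[(B1)] \emph{Coarea formula} (Theorems 3.40, 3.59, 3.61). If $f\in BV(U)$
and $A\subset U$ is $\hn$-measurable, with $\hn(A)<\infty$, then $\{f>\tau\}$
has finite perimeter in $U$ for a.e.\ $\tau$, and
$$
|Df|(U\setminus A)=\int_\R\hn\big(\partial^*\{f>\tau\}\cap U\setminus A\big)\,d\tau\,.
$$
\item[(B2)] \emph{Change of variables} (see Theorem 3.16). If $v$ is an $SBV$
function and $R$ is bi-Lipschitz, then $v\circ R$ is an $SBV$ function,
$S(v\circ R)=R^{-1}(S(v))$, and
$|\nabla(v\circ R)|\le\mathrm{Lip}(R)\,|\nabla v|\circ R$ a.e.
\item[(B3)] \emph{Reshetnyak's theorem} (Theorem 2.38). If
$\kappa\colon U\times\Rn\to[0,\infty)$ is lower semicontinuous and each
$\kappa(x,\cdot)$ is a norm, then
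$\mu\mapsto\int_U\kappa(x,d\mu/d|\mu|)\,d|\mu|$ is sequentially weakly$^*$
lower semicontinuous on finite $\Rn$-valued measures.
\end{itemize}

The space $GSBV^p(U;\Rm)$ consists of the functions $u$ such that
$\varphi(u)\in SBV_{loc}(U;\Rm)$ whenever $\varphi\in C^1(\Rm;\Rm)$ and
$\nabla\varphi$ has compact support, and such that $\nabla u\in L^p$ and
$\hn(S(u))<\infty$. Its bounded elements belong to $SBV(U;\Rm)$. We put
$GSBV^p_q:=GSBV^p\cap L^q$ and
$$
\|u\|:=\|\nabla u\|_p+\|u\|_q\,.
$$
Fix $\varphi\in C^1_c(\Rm;\Rm)$ equal to the identity on the unit ball. The
\emph{truncations} $T_ju:=j\varphi(u/j)$ of $u\in GSBV^p_q(U;\Rm)$ are bounded
$SBV$ functions, and
\begin{equation}\label{trunc}
S(T_ju)\subset S(u)\,,\qquad \|T_ju-u\|\to0\,.
\end{equation}

We recall the structure theorem (see \cite{A2}, \cite[Section~4.5]{AFP}, and,
for the finiteness of the limits, \cite{DT2}).

\begin{theorem}\label{structure}
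If $u\in GSBV^p(U;\Rm)$, then $S(u)$ is rectifiable. If $M$ is a Lipschitz
graph with epigraph $H$, then at $\hn$-a.e.\ $x\in M\cap U$ the function $u$
has approximate limits $u^+(x)\in\Rm$ from $H$ and $u^-(x)\in\Rm$ from its
complement. Such a point belongs to $S(u)$ if and only if $u^+(x)\ne u^-(x)$.
\end{theorem}

In the next theorem, part (a) is due to Ambrosio \cite{A2}, and part (b) to
Ambrosio \cite{A3} and Kristensen \cite{Kri}.

\begin{theorem}\label{compact}
Let $u_k\in GSBV^p_q(U;\Rm)$, with $\|u_k\|+\hn(S(u_k))$ bounded.
\begin{itemize}
\item[(a)] Along a subsequence, $u_k$ converges a.e.\ to some
$u\in GSBV^p_q(U;\Rm)$, $\nabla u_k\wto\nabla u$ in $L^p$, and
$\hn(S(u)\cap V)\le\liminf_k\hn(S(u_k)\cap V)$ for every open $V\subset U$.
\item[(b)] Let $W(x,\xi)$ be a Carath\'eodory function, quasiconvex in $\xi$,
such that
\begin{equation}\label{growth}
a_0|\xi|^p-b(x)\le W(x,\xi)\le a_1|\xi|^p+b(x)\,,
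\end{equation}
with $a_0,a_1>0$ and $b\in L^1(U)$. Then, along that subsequence,
$$
\int_UW(x,\nabla u)\,dx\le\liminf_{k\to\infty}\int_UW(x,\nabla u_k)\,dx\,.
$$
\end{itemize}
\end{theorem}

Part (a), applied to $T_ju+T_jv$, shows that $GSBV^p_q$ is a vector space.
Applied to the extensions of $T_ju$ by zero, it shows that extension by zero
across a Lipschitz boundary preserves $GSBV^p_q$. Traces on such a boundary are
the one-sided limits of Theorem~\ref{structure}.

\section{THE MODEL AND THE THEOREM}\label{model}

\subsection{The body and its cracks}
Let $\Om_B\subset\Om\subset\Rn$ be bounded open sets with Lipschitz boundary;
$\overline\Om_B$ is the part of the body that can break. Let
$\partial_S\Om\subset\partial_N\Om$ be closed subsets of $\partial\Om$, with
$\partial_S\Om\cap\overline\Om_B=\emptyset$, and let
$\partial_D\Om:=\partial\Om\setminus\partial_N\Om$. As in \cite{DFT}, we fix an
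open set $\Om_S\subset\Om\setminus\overline\Om_B$ with Lipschitz boundary and
with $\partial_S\Om\subset\partial\Om_S$.

The class $\Rp$ of \emph{cracks} consists of the rectifiable sets
$\Ga\sub\overline\Om_B$ with $\hn(\Ga)<\infty$. For a rectifiable set $\Ga$
with unit normal $\nu_\Ga$ we put
$$
\K(\Ga):=\int_{\Ga\setminus\partial_N\Om}\kappa(x,\nu_\Ga)\,d\hn\,.
$$
Here $\kappa$ is lower semicontinuous on $\overline\Om_B\times\Rn$, each
$\kappa(x,\cdot)$ is a norm, and
$\kappa_1|\nu|\le\kappa(x,\nu)\le\kappa_2|\nu|$ with $\kappa_1>0$. These
properties persist if we set $\kappa(x,\nu):=\kappa_2|\nu|$ for
$x\notin\overline\Om_B$. Note that $\K$ is countably additive.

\subsection{The elastic energy}
The bulk energy is $\W(\Phi):=\int_\Om W(x,\Phi)\,dx$, where $W$ is as in
Theorem~\ref{compact}(b) and is $C^1$ in $\xi$. Quasiconvexity and
\eqref{growth} give $|\partial_\xi W(x,\xi)|\le a_2|\xi|^{p-1}+b_2(x)$ with
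$b_2\in L^{p'}(\Om)$ (see \cite{Dac}). Hence $\W$ is $C^1$ on $L^p$, and its
differential $\partial\W(\Phi)=\partial_\xi W(\cdot,\Phi)$ is bounded on
bounded sets.

The potentials of the loads are
$$
\F(t)(u):=\int_\Om F(t,x,u)\,dx\,,\qquad
\G(t)(u):=\int_{\partial_S\Om}G(t,x,u)\,d\hn\,,
$$
where $t\in[0,T]$, and $F(t,x,z)$, $G(t,x,z)$ are measurable in $x$ and $C^1$
in $z$. We fix exponents $1\le\dot q<q$ and $p\le r<\infty$, with
$r<p(n-1)/(n-p)$ if $p<n$, and we assume the following.
\begin{itemize}
\item[(L1)] $\F(t)$ and $\G(t)$ are $C^1$ on $L^q(\Om;\Rm)$ and
$L^r(\partial_S\Om;\Rm)$, respectively. Their differentials are
$\partial\F(t)(u)=\partial_zF(t,\cdot,u)$ and
$\partial\G(t)(u)=\partial_zG(t,\cdot,u)$, and are bounded on bounded sets,
uniformly in $t$.
\item[(L2)] There are $\alpha,\beta>0$ such that
$-\F(t)(u)\ge\alpha\|u\|_q^q-\beta$ and
$-\G(t)(u)\ge-\beta\|u\|_{r,\partial_S\Om}-\beta$. If $u_k,u\in L^q$ and
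$u_k\to u$ a.e., then $\limsup_k\F(t)(u_k)\le\F(t)(u)$.
\item[(L3)] There are functionals $\dot\F(t)$, defined for a.e.\ $t$, such that
$\F(t)(u)=\F(0)(u)+\int_0^t\dot\F(s)(u)\,ds$ for all $t$ and all $u\in L^q$.
For every $\rho>0$ there is $\lambda_\rho\in L^1(0,T)$ such that, for a.e.\
$t$,
$$
|\dot\F(t)(u)|\le\lambda_\rho(t)\,,\qquad
|\dot\F(t)(u)-\dot\F(t)(v)|\le\lambda_\rho(t)\|u-v\|_{\dot q}
$$
whenever $\|u\|_q,\|v\|_q\le\rho$. The same holds for $\G$, with both norms
replaced by that of $L^r(\partial_S\Om;\Rm)$.
\end{itemize}

\begin{remark}
The hypotheses of \cite[Subsections~3.4 and~3.5]{DFT} imply (L1)--(L3). The
bounds above are stated there with explicit powers of the norms, and the
Lipschitz estimates in (L3) follow from the bounds on $\partial\dot\F$ and
$\partial\dot\G$ by the mean value theorem.
\end{remark}

Let $u\in GSBV^p_q(\Om;\Rm)$ with $S(u)\sub\overline\Om_B$. Its truncations are
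Sobolev functions in $\Om_S$, so \eqref{trunc} and the Poincar\'e inequality
give
\begin{equation}\label{sobolev}
u\in W^{1,p}(\Om_S;\Rm)\,,\qquad\|u\|_{W^{1,p}(\Om_S)}\le c\,\|u\|\,.
\end{equation}
The trace operator from $W^{1,p}(\Om_S)$ into $L^r(\partial_S\Om)$ is compact.
For such functions $u$ and $v$ we may therefore define
\begin{gather*}
\Ec(t)(u):=\W(\nabla u)-\F(t)(u)-\G(t)(u)\,,\qquad
\E(t)(u,\Ga):=\Ec(t)(u)+\K(\Ga)\,,\\
\langle\partial\Ec(t)(u),v\rangle:=\langle\partial\W(\nabla u),\nabla v\rangle
-\langle\partial\F(t)(u),v\rangle-\langle\partial\G(t)(u),v\rangle\,.
\end{gather*}
By (L1), $\Ec(t)$ is Lipschitz for $\|\cdot\|$ on bounded sets, uniformly in
$t$.

\subsection{Quasistatic evolutions}
The boundary deformation is an absolutely continuous function $\psi$ from
$[0,T]$ into $W^{1,p}(\Om;\Rm)\cap L^q(\Om;\Rm)$. This space is reflexive, so
$\psi$ is a.e.\ differentiable and is the integral of its derivative
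$\dot\psi$. For $\Ga\in\Rp$, let $AD(\psi(t),\Ga)$ be the set of all
$u\in GSBV^p_q(\Om;\Rm)$ such that $S(u)\sub\Ga$ and $u=\psi(t)$ $\hn$-a.e.\ on
$\partial_D\Om\setminus\Ga$.

A pair $(u,\Ga)$, with $\Ga\in\Rp$ and $u\in AD(\psi(t),\Ga)$, is a
\emph{minimum energy configuration at time $t$} if
$\E(t)(u,\Ga)\le\E(t)(u',\Ga')$ whenever $\Ga\sub\Ga'\in\Rp$ and
$u'\in AD(\psi(t),\Ga')$. The result to be proved is
\cite[Theorem~3.13]{DFT}.

\begin{theorem}\label{main}
For every minimum energy configuration $(u_0,\Ga_0)$ at time $0$ there is a
function $t\mapsto(u(t),\Ga(t))$ on $[0,T]$, equal to $(u_0,\Ga_0)$ at $t=0$,
such that
\begin{itemize}
\item[(a)] $(u(t),\Ga(t))$ is a minimum energy configuration at time $t$, for
every $t$;
\item[(b)] $\Ga(s)\sub\Ga(t)$ whenever $s<t$;
\item[(c)] $E(t):=\E(t)(u(t),\Ga(t))$ is absolutely continuous and, for a.e.\
$t$,
\begin{equation}\label{balance}
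\dot E(t)=\langle\partial\Ec(t)(u(t)),\dot\psi(t)\rangle
-\dot\F(t)(u(t))-\dot\G(t)(u(t))\,.
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Reduction to a fixed space}
Let $\Om_0:=B\setminus\partial_N\Om$, where $B$ is an open ball containing
$\overline\Om$. The part of a crack on $\partial_N\Om$ affects neither $\K$ nor
$AD$. We may thus remove $\Ga_0\cap\partial_N\Om$ from $\Ga_0$ and add it back
to every $\Ga(t)$ at the end. \emph{From now on all cracks are contained in
$\Om_0$.} Let
$$
X:=\{w\in GSBV^p_q(\Om_0;\Rm):\ w=0\text{ a.e.\ outside }\Om,\
S(w)\sub\overline\Om_B\}\,.
$$
Extend $w:=u-\psi(t)$ by zero. Up to a null set, $w$ jumps on $\partial_D\Om$
exactly where the traces of $u$ and $\psi(t)$ differ. Hence
$u\in AD(\psi(t),\Ga)$ if and only if $w\in X$ and $S(w)\sub\Ga$. For $w\in X$
and $u=w+\psi(t)$ we put
$$
e(t,w):=\Ec(t)(u)\,,\qquad
P(t,w):=\langle\partial\Ec(t)(u),\dot\psi(t)\rangle-\dot\F(t)(u)-\dot\G(t)(u)\,.
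$$
The cheapest crack that contains $\Ga$ and is compatible with $v\in X$ is
$\Ga\cup S(v)$. So $(w+\psi(t),\Ga)$ is a minimum energy configuration at time
$t$ if and only if
\begin{equation}\label{stable}
S(w)\sub\Ga\quad\text{and}\quad
e(t,w)\le e(t,v)+\K(S(v)\setminus\Ga)\quad\text{for every }v\in X\,.
\end{equation}
In this case we call $(w,\Ga)$ \emph{stable at time $t$}. By \eqref{growth},
(L2), \eqref{sobolev}, and Young's inequality, there are $c_0,c_1>0$ such that
\begin{equation}\label{coercive}
e(t,w)\ge c_0(\|\nabla w\|_p^p+\|w\|_q^q)-c_1\,.
\end{equation}

By Theorem~\ref{compact}(a) the sets
$$
X_\rho:=\{w\in X:\ \|w\|\le\rho,\ \hn(S(w))\le\rho\}
$$
are compact in $L^1$. We write $w_k\wto w$ if all $w_k$ lie in the same
$X_\rho$ and $w_k\to w$ in $L^1$. Then $w_k\to w$ in $L^{\dot q}(\Om;\Rm)$,
because $\dot q<q$, and in $L^r(\partial_S\Om;\Rm)$, by \eqref{sobolev}.
Theorem~\ref{compact}(b) and (L2) therefore give
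\begin{equation}\label{lsc}
w_k\wto w\quad\Longrightarrow\quad e(t,w)\le\liminf_{k\to\infty}e(t,w_k)\,.
\end{equation}

\section{TRANSFER OF JUMPS}\label{transfer}

In this section $\Ga_k$ is a sequence of cracks with $\hn(\Ga_k)$ bounded. We
say that $z\in X$ is \emph{attained along $\Ga_k$} if there is a sequence
$z_k\wto z$ with $S(z_k)\sub\Ga_k$ for all large $k$.

\begin{theorem}\label{jt}
Let $\Ga_*$ be a crack contained in every $\Ga_k$. Let $(z^j)$ be a finite or
countable family of functions attained along $\Ga_k$, and let
$\Ga:=\Ga_*\cup\bigcup_jS(z^j)$. Then
\begin{itemize}
\item[(a)] $\K(\Ga)\le\liminf_k\K(\Ga_k)$; in particular, $\Ga$ is a crack;
\item[(b)] for every $v\in X$ there are $v_k\in X$ such that $\|v_k-v\|\to0$
and
$$
\limsup_{k\to\infty}\K(S(v_k)\setminus\Ga_k)\le\K(S(v)\setminus\Ga)\,.
$$
\end{itemize}
\end{theorem}

\subsection{Patches}
We first reduce the problem to compact pieces across which a scalar function
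jumps from $0$ to $1$.

\begin{definition}\label{patch}
A compact set $C\subset\Om_0\cap\overline\Om_B$ is a \emph{patch} if there are
a Lipschitz graph $M\supset C$, with epigraph $H$, and functions
$y_k,y\in SBV(\Om_0)$ with values in $[0,1]$, such that
\begin{itemize}
\item[(i)] $y_k\to y$ in $L^1$, $\nabla y_k$ is bounded in $L^p$, and
$S(y_k)\sub\Ga_k$ for large $k$;
\item[(ii)] $y-\chi_H$ has approximate limit $0$ at every point of $C$.
\end{itemize}
\end{definition}

\begin{lemma}\label{decomposition}
Up to an $\hn$-null set, $\Ga\setminus\Ga_*$ is the union of countably many
pairwise disjoint patches $C^1,C^2,\dots$
\end{lemma}

\begin{proof}
Fix a countable family of functions $\phi\in C^1_c(\Rm)$ with values in $[0,1]$
such that, for any $a\ne b$ in $\Rm$, one of them satisfies $\phi(a)=1$ and
$\phi(b)=0$. By Theorem~\ref{structure}, $\hn$-almost all of
$\Ga\setminus\Ga_*$ is covered by countably many sets of the form
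$$
\{x\in M\cap\Om_0\cap\overline\Om_B:\ \phi(z^+(x))=1,\ \phi(z^-(x))=0\}\,,
$$
where $M$ is a Lipschitz graph and $z$ is one of the $z^j$. Every compact
subset of such a set is a patch, with $y:=\phi(z)$ and $y_k:=\phi(z_k)$. Now
intersect these sets with $\Ga\setminus\Ga_*$, make them disjoint, and exhaust
each of them, up to a null set, by disjoint compact sets.
\end{proof}

Given a patch $C$, let $U_\delta:=\{x:\dist(x,C)<\delta\}$. We always take
$\delta$ so small that the neighbourhoods under consideration are relatively
compact in $\Om_0$. Since $C$ is closed and $\Ln(C)=0$, we have
$\Ln(U_\delta)\to0$ as $\delta\to0$, and
\begin{equation}\label{shrink}
\hn(A\cap U_\delta\setminus C)\to0\,,\qquad
\sup_k\int_{U_\delta}|\nabla y_k|\,dx\to0\,.
\end{equation}
The first limit holds for every measurable set $A$ with finite $\hn$-measure
near $C$. The second follows from H\"older's inequality.

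\begin{proof}[Proof of Theorem~\ref{jt}(a)]
Let $C$ be a patch. By (i) the measures $Dy_k$ are bounded, so they converge
weakly$^*$ to $Dy$. The jump of $y$ on $C$ equals $1$, while the jumps of $y_k$
are at most $1$ and lie on $\Ga_k$. Hence (B3) gives
$$
\K(C)\le\liminf_{k\to\infty}\K(\Ga_k\cap U_\delta)
+\kappa_2\sup_k\int_{U_\delta}|\nabla y_k|\,dx\,.
$$
For small $\delta$ the $\delta$-neighbourhoods of $C^1,\dots,C^N$ are disjoint.
Let $V_\delta$ be their union. We add the corresponding inequalities and use
$\K(\Ga_*\setminus V_\delta)\le\K(\Ga_k\setminus V_\delta)$. By \eqref{shrink}
this yields
$$
\K(\Ga_*\setminus V_\delta)+\sum_{i=1}^N\K(C^i)
\le\liminf_{k\to\infty}\K(\Ga_k)+o(1)\qquad\text{as }\delta\to0\,.
$$
As the patches do not meet $\Ga_*$, the first term tends to $\K(\Ga_*)$. It
remains to let $N\to\infty$.
\end{proof}

\subsection{Moving the graph onto the cracks}
The next lemma is the main step.

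\begin{lemma}\label{separate}
Let $C$ be a patch. For small $\delta$ and every $k$ there is a set
$H_{k,\delta}$, with finite perimeter in $U_\delta$, such that
$H_{k,\delta}\triangle H\subset\Om_B\cap U_{\delta/2}$ and
$$
\lim_{\delta\to0}\,\limsup_{k\to\infty}\,
\hn(\partial^*\!H_{k,\delta}\cap U_\delta\setminus\Ga_k)=0\,.
$$
\end{lemma}

\begin{proof}
Let $\zeta$ be a Lipschitz function with values in $[0,1]$, equal to $1$ in
$U_{\delta/4}$ and to $0$ outside $U_{\delta/2}$, with
$|\nabla\zeta|\le4/\delta$. Define
$$
f_k:=\begin{cases}
\zeta y_k+(1-\zeta)\chi_H&\text{in }\Om_B\,,\\
\chi_H&\text{elsewhere.}
\end{cases}
$$
Then $0\le f_k\le1$ and $f_k\in SBV(U_\delta)$. By (B1) there is
$\tau\in(0,1)$ such that $H_{k,\delta}:=\{f_k>\tau\}$ has finite perimeter in
$U_\delta$ and
$$
\hn(\partial^*\!H_{k,\delta}\cap U_\delta\setminus\Ga_k)
\le|Df_k|(U_\delta\setminus\Ga_k)\,.
$$
Since $f_k=\chi_H$ outside $\Om_B\cap U_{\delta/2}$, the required inclusion
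holds. We have to estimate the right-hand side.

We have $|\nabla f_k|\le|\nabla y_k|+(4/\delta)|y_k-\chi_H|$ a.e. The jumps of
$f_k$ are at most $1$ and lie on $S(y_k)\cup M\cup\partial\Om_B$. Consider a
point $x\in C\setminus S(y_k)$, and recall that $\zeta=1$ near $x$. If
$x\in\Om_B$, then $f_k$ does not jump at $x$. For $\hn$-a.e.\ such $x$ on
$\partial\Om_B$, denote by the superscript $o$ the trace from outside $\Om_B$.
The inner trace of $f_k$ at $x$ is $y_k^o(x)$, because $y_k$ does not jump
there. Its outer trace is $\chi_H^o(x)$, which equals $y^o(x)$ by (ii). Thus,
for large $k$,
\begin{equation}\label{four}
\begin{aligned}
|Df_k|(U_\delta\setminus\Ga_k)\le{}&\int_{U_\delta}|\nabla y_k|\,dx
+\hn\big((M\cup\partial\Om_B)\cap U_\delta\setminus C\big)\\
&+\int_{C\cap\partial\Om_B}|y_k^o-y^o|\,d\hn
+\frac4\delta\int_{U_\delta}|y_k-\chi_H|\,dx\,.
\end{aligned}
\end{equation}
The first two terms are small by \eqref{shrink}. Since
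$S(y_k)\sub\overline\Om_B$, the sequence $y_k$ is bounded in
$W^{1,p}(\Om_0\setminus\overline\Om_B)$, and this open set has Lipschitz
boundary near $C$. The third term therefore tends to $0$ as $k\to\infty$, by
compactness of the trace. In the last term we can pass to the limit in $k$, so
it remains to prove that
\begin{equation}\label{layer}
\frac1\delta\int_{U_\delta}|y-\chi_H|\,dx\to0\qquad\text{as }\delta\to0\,.
\end{equation}

Every $x\in U_\delta$ lies in a ball $B_\delta(x_0)$ with $x_0\in C$, and this
ball is contained in $U_\delta\cap B_{2\delta}(x)$. As $M$ is a Lipschitz
graph, $\hn(M\cap U_\delta\cap B_{2\delta}(x))\ge c\,\delta^{n-1}$, with $c>0$
depending only on $M$. Fubini's theorem gives
$$
\frac c\delta\int_{U_\delta}|y-\chi_H|\,dx\le
\int_{M\cap U_\delta}\Big(\frac1{\delta^n}\int_{B_{2\delta}(a)}|y-\chi_H|\,dx\Big)\,d\hn(a)\,.
$$
The function in parentheses is uniformly bounded, and tends to $0$ for every
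$a\in C$ by (ii). Since $\hn(M\cap U_\delta\setminus C)\to0$, dominated
convergence proves \eqref{layer}.
\end{proof}

\subsection{Reflection of the competitor}
We now move the jump of a given function from $M$ to
$\partial^*\!H_{k,\delta}$.

\begin{lemma}\label{reflect}
Let $C$ be a patch and let $v\in X$ be bounded. For small $\delta$ and every
$k$ there is $v_{k,\delta}\in X$, equal to $v$ outside $U_{\delta/2}$, such
that
$$
\lim_{\delta\to0}\,\limsup_{k\to\infty}\,\big[\,\|v_{k,\delta}-v\|
+\hn(S(v_{k,\delta})\cap U_\delta\setminus\Ga_k)\,\big]=0\,.
$$
\end{lemma}

\begin{proof}
Write $M=\{x_n=g(x')\}$ and let $R(x',x_n):=(x',2g(x')-x_n)$. This involution
preserves $\Ln$, fixes the points of $M$, and exchanges its two sides. If
$L\ge1$ is its Lipschitz constant, then $R(U_\delta)\subset U_{L\delta}$.
Define
$$
v_{k,\delta}:=\begin{cases}
v\circ R&\text{in }H_{k,\delta}\triangle H\,,\\
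v&\text{elsewhere.}
\end{cases}
$$
By (B2) this is a bounded $SBV$ function, and
$$
\|v_{k,\delta}-v\|\le(1+L)\|\nabla v\|_{p,U_{L\delta}}
+2\|v\|_\infty\,\Ln(U_\delta)^{1/q}\,.
$$
The right-hand side tends to $0$ with $\delta$.

Let $v'$ be equal to $v$ in $H$ and to $v\circ R$ outside $H$. Let $v''$ be
equal to $v\circ R$ in $H$ and to $v$ outside $H$. At $\hn$-a.e.\ point of
$M\cap U_\delta$, both one-sided limits of $v'$ equal $v^+$, and both those of
$v''$ equal $v^-$. So neither function jumps on $M$. In $U_\delta$ we have
$v_{k,\delta}=v'$ on $H_{k,\delta}$ and $v_{k,\delta}=v''$ on its complement.
Therefore
$$
S(v_{k,\delta})\cap U_\delta\sub\partial^*\!H_{k,\delta}\cup
\big((S(v)\cup R(S(v)))\setminus M\big)\,.
$$
In particular $S(v_{k,\delta})$ has finite measure. Since $v_{k,\delta}=v$
outside $\Om_B$, it follows that $v_{k,\delta}\in X$. Moreover
$$
\hn(S(v_{k,\delta})\cap U_\delta\setminus\Ga_k)\le
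\hn(\partial^*\!H_{k,\delta}\cap U_\delta\setminus\Ga_k)
+(1+L^{n-1})\,\hn(S(v)\cap U_{L\delta}\setminus C)\,.
$$
We conclude by Lemma~\ref{separate} and \eqref{shrink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jt}(b)]
By a diagonal argument it suffices to find, for each $\e>0$, functions
$v_k\in X$ with
\begin{equation}\label{eps}
\limsup_{k\to\infty}\|v_k-v\|\le\e\,,\qquad
\limsup_{k\to\infty}\K(S(v_k)\setminus\Ga_k)\le\K(S(v)\setminus\Ga)+\e\,.
\end{equation}
The truncations of $v$ belong to $X$, so by \eqref{trunc} we may assume that
$v$ is bounded. Since $\K(S(v))<\infty$, we can choose $N$ such that
$A:=S(v)\setminus(\Ga_*\cup C^1\cup\dots\cup C^N)$ satisfies
$\K(A)\le\K(S(v)\setminus\Ga)+\e/2$. For small $\delta$ the
$\delta$-neighbourhoods of $C^1,\dots,C^N$ are disjoint. Let $v_k$ be obtained
by modifying $v$ in each of them as in Lemma~\ref{reflect}. Outside their union
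$V_\delta$, the set $S(v_k)\setminus\Ga_k$ is contained in $A$. Hence
$$
\K(S(v_k)\setminus\Ga_k)\le\K(A)+\kappa_2\,\hn(S(v_k)\cap V_\delta\setminus\Ga_k)\,,
$$
and Lemma~\ref{reflect} gives \eqref{eps} if $\delta$ is small enough.
\end{proof}

\section{THE ENERGY AS A FUNCTION OF TIME}\label{time}

We show that $P$ is the time derivative of $e$, uniformly on each $X_\rho$.

\begin{lemma}\label{derivative}
For every $\rho>0$ there is $\gamma_\rho\in L^1(0,T)$ such that
\begin{equation}\label{ac}
|e(t,w)-e(s,w)|\le\int_s^t\gamma_\rho(\tau)\,d\tau
\qquad\text{for }s<t\text{ and }\|w\|\le\rho\,.
\end{equation}
There is a set $I\subset(0,T)$ of full measure such that, for every $t\in I$
and $\rho>0$,
\begin{equation}\label{unif}
\lim_{h\to0^+}\,\sup_{w\in X_\rho}
\Big|\frac{e(t,w)-e(t-h,w)}h-P(t,w)\Big|=0\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $u:=w+\psi(t)$ and $\hat u:=w+\psi(s)$. By (L3),
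\begin{equation}\label{split}
e(t,w)-e(s,w)=\big[\Ec(t)(u)-\Ec(t)(\hat u)\big]
-\int_s^t\big(\dot\F(\tau)(\hat u)+\dot\G(\tau)(\hat u)\big)\,d\tau\,.
\end{equation}
Thus \eqref{ac} follows from (L3) and from the Lipschitz bound on $\Ec(t)$.

Fix countable dense sets $D\subset L^q(\Om;\Rm)$ and
$D'\subset L^r(\partial_S\Om;\Rm)$. Let $I$ be the set of times at which $\psi$
is differentiable, at which the estimates in (L3) hold for all integers $\rho$,
and which are Lebesgue points of all the functions $\lambda_\rho$
($\rho\in\mathbb N$), $\dot\F(\cdot)(z)$ ($z\in D$), and $\dot\G(\cdot)(z)$
($z\in D'$). Fix $t\in I$ and let $\eta:=\dot\psi(t)$. Since $X_\rho$ is
compact, it is enough to test \eqref{unif} on sequences $h_j\to0^+$ and
$w_j\wto w$. We use \eqref{split} with $s=t-h_j$, $u_j:=w_j+\psi(t)$, and
$\hat u_j:=w_j+\psi(t-h_j)$.

We have $\|\hat u_j-(u_j-h_j\eta)\|=o(h_j)$. By the Lipschitz bound and the
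mean value theorem, there are $\sigma_j\in[0,h_j]$ such that
$$
\frac{\Ec(t)(u_j)-\Ec(t)(\hat u_j)}{h_j}
=\langle\partial\Ec(t)(u_j-\sigma_j\eta),\eta\rangle+o(1)\,.
$$
We claim that $\sigma_j$ can be replaced by $0$. Let
$$
\Delta_j:=\partial_\xi W(\cdot,\nabla u_j-\sigma_j\nabla\eta)
-\partial_\xi W(\cdot,\nabla u_j)\,.
$$
Outside the set $\{|\nabla u_j|>N\}$, whose measure is at most $c/N^p$, we have
$$
|\Delta_j(x)|\le\sup_{|\xi|\le N}
|\partial_\xi W(x,\xi-\sigma_j\nabla\eta(x))-\partial_\xi W(x,\xi)|\,,
$$
and the right-hand side tends to $0$ for a.e.\ $x$. Hence $\Delta_j\to0$ in
measure. Being bounded in $L^{p'}$, it tends to $0$ weakly in $L^{p'}$, and so
$\langle\Delta_j,\nabla\eta\rangle\to0$. By (L1) the same argument applies to
$\partial_zF(t,\cdot,\cdot)$ and $\partial_zG(t,\cdot,\cdot)$, with exponents
$q$ and $r$. This proves the claim.

For the integral in \eqref{split}, note that $u_j$ and $\hat u_j$ are bounded
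in $L^q$ and converge to $u=w+\psi(t)$ in $L^{\dot q}$. Let $z\in D$ with
$\|z-u\|_q\le1$. Comparing both $u_j$ and $\hat u_j$ with $z$ by means of (L3),
we get
$$
\limsup_{j\to\infty}\Big|\frac1{h_j}\int_{t-h_j}^t\dot\F(\tau)(\hat u_j)\,d\tau
-\dot\F(t)(u_j)\Big|\le2\lambda_{\rho'}(t)\,\|u-z\|_{\dot q}\,,
$$
where the integer $\rho'$ does not depend on $z$. Letting $z\to u$ shows that
the left-hand side is $0$. The term with $\dot\G$ is treated in the same way,
because $u_j$ and $\hat u_j$ converge to $u$ in $L^r(\partial_S\Om;\Rm)$. This
proves \eqref{unif}.
\end{proof}

In particular, for each $w\in X$ the function $e(\cdot,w)$ is absolutely
continuous, with derivative $P(\cdot,w)$, and $|P(\cdot,w)|\le\gamma_\rho$
a.e.\ if $\|w\|\le\rho$.

\begin{lemma}\label{power}
If $t\in I$, $w_k\wto w$, and $e(t,w_k)\to e(t,w)$, then
$$
\limsup_{k\to\infty}P(t,w_k)\le P(t,w)\,.
$$
\end{lemma}

\begin{proof}
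Let $\omega(h)$ be the supremum in \eqref{unif}, for a set $X_\rho$ containing
the sequence. By \eqref{lsc} at time $t-h$,
\begin{align*}
\limsup_{k\to\infty}P(t,w_k)
&\le\limsup_{k\to\infty}\frac{e(t,w_k)-e(t-h,w_k)}h+\omega(h)\\
&\le\frac{e(t,w)-e(t-h,w)}h+\omega(h)\le P(t,w)+2\omega(h)\,.
\end{align*}
Now let $h\to0^+$.
\end{proof}

\section{THE DISCRETE EVOLUTIONS}\label{discrete}

Let $w_0:=u_0-\psi(0)$, so that $(w_0,\Ga_0)$ is stable at time $0$. Put
$t_k^i:=iT/k$ and $(w_k^0,\Ga_k^0):=(w_0,\Ga_0)$. For $i=1,\dots,k$, let
$w_k^i$ minimize
\begin{equation}\label{scheme}
v\mapsto e(t_k^i,v)+\K(\Ga_k^{i-1}\cup S(v))
\end{equation}
on $X$, and let $\Ga_k^i:=\Ga_k^{i-1}\cup S(w_k^i)$. A minimizer exists.
Indeed, by \eqref{coercive} a minimizing sequence lies in some compact set
$X_\rho$. The first term is lower semicontinuous by \eqref{lsc}, and the second
by Theorem~\ref{jt}(a) with $\Ga_*=\Ga_k^{i-1}$. Since
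$\Ga_k^{i-1}\subset\Ga_k^i$, the pair $(w_k^i,\Ga_k^i)$ is stable at time
$t_k^i$.

For $t\in[0,T]$ we put $\tau_k(t):=t_k^i$, $w_k(t):=w_k^i$, and
$\Ga_k(t):=\Ga_k^i$, where $t_k^i$ is the last node not exceeding $t$.

\begin{lemma}\label{estimate}
For every $k$ and $t$,
\begin{equation}\label{upperk}
e(t,w_k(t))+\K(\Ga_k(t))\le e(0,w_0)+\K(\Ga_0)+\int_0^tP(s,w_k(s))\,ds\,.
\end{equation}
There is $\rho>0$ such that $\hn(\Ga_k(t))\le\rho$ and $w_k(t)\in X_\rho$ for
all $k$ and $t$.
\end{lemma}

\begin{proof}
Between two nodes the left-hand side of \eqref{upperk} is absolutely
continuous, with derivative $P(t,w_k(t))$. It cannot jump upwards at $t_k^i$,
because $w_k^{i-1}$ competes in \eqref{scheme}. This proves \eqref{upperk}.
Taking $v=0$ in \eqref{stable} gives $e(t_k^i,w_k^i)\le\max_te(t,0)$, so
$\|w_k^i\|$ is bounded by \eqref{coercive}. The integral in \eqref{upperk} is
then bounded by Lemma~\ref{derivative}. By \eqref{coercive} again,
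$\K(\Ga_k(t))$ is bounded.
\end{proof}

\section{PROOF OF THE THEOREM}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho$ be given by Lemma~\ref{estimate}.

\smallskip
\emph{Step 1. Definition of the evolution.}
With the $L^1$ distance on $X_\rho$, the product $[0,T]\times X_\rho$ is a
compact metric space. It contains the graphs
$$
\Lambda_k:=\{(s,w_k(s)):s\in[0,T]\}\,.
$$
The functions $\dist(\cdot,\Lambda_k)$ are $1$-Lipschitz, so they converge
uniformly along a subsequence, to which we restrict from now on. Let $\Lambda$
be the zero set of their limit. Every cluster point of a sequence of points of
$\Lambda_k$ belongs to $\Lambda$. Conversely, every point of $\Lambda$ is the
limit of a \emph{whole} sequence of points of $\Lambda_k$. Fix a countable
dense family $(s^j,z^j)$ in $\Lambda$.

For $t\in I$ let
$$
\theta(t):=\limsup_{k\to\infty}P(t,w_k(t))\,.
$$
This function is measurable, and $|\theta|\le\gamma_\rho$ a.e. For every
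$t\in[0,T]$ choose $w(t)\in X_\rho$ and a further subsequence, depending on
$t$, along which
\begin{equation}\label{choice}
w_k(t)\wto w(t)\qquad\text{and, if }t\in I,\qquad P(t,w_k(t))\to\theta(t)\,.
\end{equation}
Then $(t,w(t))\in\Lambda$. We define $u(t):=w(t)+\psi(t)$ and
$$
\Ga(t):=\Ga_0\cup S(w(t))\cup\bigcup_{j:\,s^j<t}S(z^j)\,.
$$
At $t=0$ we get $w(0)=w_0$ and, after discarding a null set, $\Ga(0)=\Ga_0$.

\smallskip
\emph{Step 2. Minimality.}
Fix $t$; in this step limits are taken along the subsequence \eqref{choice}.
Let $s^j<t$. There are $s_k\to s^j$ with $w_k(s_k)\wto z^j$, and
$S(w_k(s_k))\sub\Ga_k(t)$ as soon as $s_k<t$. Hence $z^j$ is attained along
$\Ga_k(t)$, and so is $w(t)$. Theorem~\ref{jt} applies with $\Ga_*=\Ga_0$, and
shows that $\Ga(t)$ is a crack with
\begin{equation}\label{lscK}
\K(\Ga(t))\le\liminf_{k}\K(\Ga_k(t))\,.
\end{equation}
Given $v\in X$, let $v_k$ be as in Theorem~\ref{jt}(b). The stability of the
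discrete evolution gives
$$
e(\tau_k(t),w_k(t))\le e(\tau_k(t),v_k)+\K(S(v_k)\setminus\Ga_k(t))\,.
$$
By \eqref{ac} we may replace $\tau_k(t)$ by $t$ in both energies, with an error
that tends to $0$. Since $e(t,v_k)\to e(t,v)$, by \eqref{lsc} we obtain
$$
e(t,w(t))\le\liminf_ke(t,w_k(t))\le\limsup_ke(t,w_k(t))
\le e(t,v)+\K(S(v)\setminus\Ga(t))\,.
$$
Thus $(w(t),\Ga(t))$ is stable at time $t$, which is (a). The choice $v=w(t)$
shows that $e(t,w_k(t))\to e(t,w(t))$. Lemma~\ref{power} and \eqref{choice}
then give
\begin{equation}\label{thetaP}
\theta(t)\le P(t,w(t))\qquad\text{for }t\in I\,.
\end{equation}

\smallskip
\emph{Step 3. Irreversibility.}
Let $s<t$. We only have to check that $S(w(s))\sub\Ga(t)$. The point
$(s,w(s))\in\Lambda$ is a limit of points $(s^j,z^j)$ with $s^j<t$. So $w(s)$
is attained along the constant sequence $\Ga(t)$. Theorem~\ref{jt}(a), with
$\Ga_*=\Ga(t)$, gives $\K(\Ga(t)\cup S(w(s)))\le\K(\Ga(t))<\infty$. This proves
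(b).

\smallskip
\emph{Step 4. Energy balance.}
Recall that $E(t)=e(t,w(t))+\K(\Ga(t))$. From \eqref{lsc}, \eqref{lscK},
\eqref{upperk}, and Fatou's lemma we get, for every $t$,
\begin{equation}\label{upper}
E(t)-E(0)\le\limsup_{k\to\infty}\int_0^tP(s,w_k(s))\,ds\le\int_0^t\theta(s)\,ds\,.
\end{equation}
For $s<t$ we test the stability at time $s$ with $v=w(t)$. Since
$\Ga(s)\cup S(w(t))\sub\Ga(t)$, we find $E(s)\le e(s,w(t))+\K(\Ga(t))$, that
is,
\begin{equation}\label{lower}
E(t)-E(s)\ge e(t,w(t))-e(s,w(t))\,.
\end{equation}
By \eqref{ac} and \eqref{lower}, the function
$t\mapsto E(t)+\int_0^t\gamma_\rho$ is nondecreasing. By Lebesgue's theorem,
$E$ has a derivative $\dot E\in L^1(0,T)$ almost everywhere, and
$\int_0^t\dot E\le E(t)-E(0)$ for every $t$. Now divide \eqref{lower} by $t-s$
and let $s\to t^-$. By \eqref{unif} and \eqref{thetaP},
\begin{equation}\label{chain}
\theta(t)\le P(t,w(t))\le\dot E(t)\qquad\text{for a.e.\ }t\,.
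\end{equation}
Together with \eqref{upper} this yields
$$
\int_0^t\dot E(s)\,ds\le E(t)-E(0)\le\int_0^t\theta(s)\,ds\le\int_0^t\dot E(s)\,ds
\qquad\text{for every }t\,.
$$
All these inequalities are therefore equalities. Hence $E$ is absolutely
continuous and $\dot E=\theta$ a.e. By \eqref{chain}, $\dot E(t)=P(t,w(t))$ for
a.e.\ $t$, which is \eqref{balance}.
\end{proof}

\end{document}
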